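\documentclass{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Van}{Van}

\numberwithin{equation}{section}
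\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title[Isogeny graphs of typical p.p. abelian varieties]{The isogeny graphs of typical principally polarized abelian varieties over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which graphs are isogeny graphs of principally polarized (p.p.) abelian varieties over $\Q$, of unrestricted dimension, with geometric endomorphism ring $\Z$. They are the Cartesian products of certain graphs of $\ell$-adic lattices. In particular, every graph that occurs over some number field already occurs over $\Q$. Each factor has a Helly property, and its edges are either all 1-step or all 2-step isogenies. We also show that every prime $\ell$ appears over $\Q$ in dimension $(\log\ell)^{O(1)}$.
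\end{abstract}

\maketitle

\section{Introduction}

An isogeny class of abelian varieties over a number field has finitely many members \cite{Faltings}, and can be recorded as a graph. For elliptic curves over $\Q$, the theorems of Mazur \cite{Mazur} and Kenku \cite{Kenku} leave exactly 26 labelled graphs \cite{CLR}. Barrios, Gonz\'alez-Jim\'enez and Novak \cite{BGN} recently classified the graphs of elliptic curves with endomorphism ring $\Z$ when the base field ranges over all fields of characteristic zero.

In higher dimensions, the evidence is mostly experimental. Call an abelian variety \emph{typical} if its geometric endomorphism ring is $\Z$. Van Bommel, Chidambaram, Costa and Kieffer \cite{BCCK} computed more than 1.4 million isogeny classes of typical p.p.~abelian surfaces over $\Q$, among which they found 71 different graphs. Their motivation was to learn what isogeny classes can look like beyond dimension one. In this paper, we answer this question for typical p.p.~abelian varieties, keeping the base field equal to $\Q$ and letting the dimension vary.

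Let $A$ be a typical p.p.~abelian variety over a number field $k$. The vertices of its \emph{isogeny graph} $\cG(A)$ are the $k$-isomorphism classes of p.p.~abelian varieties that are $k$-isogenous to $A$. For two vertices $A',A''$, the group $\Hom(A',A'')$ is generated by one isogeny $\varphi$, which pulls back the polarization of $A''$ to a multiple $n(A',A'')$ of that of $A'$. If $A'\neq A''$ and $\varphi$ factors through no third vertex, we draw an edge with label $n(A',A'')$. For surfaces, the labels $\ell$ and $\ell^2$ correspond to the 1-step and 2-step $\ell$-isogenies of \cite{BCCK}.

There is a local version of this graph. Let $V\neq0$ be a symplectic space over $\Q_\ell$. We say that an order $R\subset\End(V)$ is \emph{admissible} if it is closed under taking adjoints and stabilizes a self-dual lattice. The $R$-stable lattices that are homothetic to their duals, taken up to homothety, are the vertices of a finite labelled graph $\Gamma(R)$, defined in \S\ref{sub:local}.

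\begin{thm}\label{thm:main}
For a labelled graph $\cG$, the following are equivalent.
\begin{enumerate}
\item $\cG$ is the isogeny graph of a typical p.p.~abelian variety over $\Q$.
\item $\cG$ is the isogeny graph of a typical p.p.~abelian variety over some number field.
\item $\cG$ is the Cartesian product of graphs $\Gamma(R_\ell)$, where $\ell$ runs through a finite set of primes and $R_\ell$ is an admissible order over $\Z_\ell$.
\end{enumerate}
When they hold, infinitely many $\Qbar$-isomorphism classes of the same dimension occur in \textup{(1)}. If all the labels are squares, these varieties can be taken to be Jacobians.
\end{thm}

Thus the arithmetic of $\Q$ puts no condition on the graph beyond those of linear algebra. For instance, every positive integer is the size of the isogeny class of a typical Jacobian over $\Q$. The conditions of linear algebra are themselves strong, in every dimension. Recall that a connected graph is \emph{Helly} if any pairwise intersecting balls have a common vertex. A connected bipartite graph is \emph{bipartite Helly} if the same holds for the intersections of balls with either one of the two parts.

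\begin{thm}\label{thm:helly}
Let $R$ be an admissible order over $\Z_\ell$. Then $\Gamma(R)$ is either a bipartite Helly graph with all edges labelled $\ell$, or a Helly graph with all edges labelled $\ell^2$. In particular, the labels $\ell$ and $\ell^2$ never occur in the same isogeny graph.
\end{thm}

The proof of Theorem~\ref{thm:main} gives no useful bound on the dimension. For a single large prime, a different construction does.

\begin{thm}\label{thm:large}
There is an absolute constant $c$ with the following property. For every prime $\ell$, there is a typical p.p.~abelian variety over $\Q$ of dimension at most $c(\log\ell)^{c}+c$ whose isogeny graph has an edge labelled by a power of $\ell$.
\end{thm}

Hence, for some $\delta>0$ and all large $g$, an analogue of Mazur's list for typical p.p.~abelian varieties of dimension at most $g$ has to contain every prime up to $\exp(g^\delta)$. We do not prove that this list is finite. Finding the graphs that occur over $\Q$ in one fixed dimension remains open, even for surfaces.

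The main point in Theorem~\ref{thm:main} is that (3) implies (1). Three difficulties have to be overcome.
\begin{enumerate}
\item The varieties with a given graph are parametrized by modular varieties of high level, on which we cannot expect rational points. Weil restriction brings an example down to $\Q$, but the result is not typical.
\item When passing to a typical variety, we must neither gain nor lose a vertex, at any prime.
\item The Jacobians produced by our deformation argument have no edge with a prime label.
\end{enumerate}

After proving Theorem~\ref{thm:helly} in Section~\ref{sec:structure}, we deal with the third point in Section~\ref{sec:coeff}. We replace the homology of a curve by its homology with coefficients in a unimodular lattice, acted on by a finite group, whose own graph is a single edge at each of the relevant primes. The lattices come from Weil representations, by the method of Gow \cite{Gow} and Gross \cite{Gross}.

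For the first point, Section~\ref{sec:curves} gives a disconnected curve $C_0$ over $\Q$ whose homology modulo $N$ has a summand with the desired Galois action. This uses the action of mapping class groups on the homology of covers, in the spirit of \cite{Looijenga,GLLM}. In Section~\ref{sec:typical} we place $C_0$ on a Godeaux--Serre surface \cite{SerreGS} and add $N$ times an ample class. The curves in the resulting linear system inherit the summand, and are parametrized by a projective space. Their vanishing cycles make the complementary summand as irreducible as it can be, which settles the second point.

Section~\ref{sec:large} contains the proof of Theorem~\ref{thm:large}, and Section~\ref{sec:examples} gives examples.

\section{Structure of isogeny graphs}\label{sec:structure}

In this section, we express isogeny graphs in terms of lattices and prove Theorem~\ref{thm:helly}. We write $\dagger$ for adjoints and $\vee$ for dual lattices.

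\subsection{The local graphs}\label{sub:local}

Let $R\subset\End(V)$ be admissible. A lattice $L\subset V$ is \emph{modular of level $e$} if $L^\vee=\ell^{-e}L$. Let $X(R)$ be the finite set of homothety classes of $R$-stable modular lattices. The levels of the lattices in a class $x$ fill a residue class modulo $2$, the \emph{type} of $x$. We write $L_x(e)$ for the lattice of level $e$ in $x$, and define an integer $d(x,y)$ by
\begin{equation}\label{eq:dist}
\pair{L_x(e),L_y(e')}=\ell^{(e+e'-d(x,y))/2}\,\Z_\ell .
\end{equation}
Equivalently,
\begin{equation}\label{eq:incl}
L_y(e')\subset L_x(e)\iff e'-e\geq d(x,y).
\end{equation}
By duality, this inclusion forces $e'\geq e$, and the two lattices are equal if $e'=e$. So $d$ is a metric, and $d(x,y)$ is even exactly when $x$ and $y$ have the same type.

The graph $\Gamma(R)$ has vertex set $X(R)$. Two vertices $x\neq y$ are joined by an edge, labelled $\ell^{d(x,y)}$, if no third vertex $z$ satisfies $d(x,z)+d(z,y)=d(x,y)$.

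If $Y\neq 0$ is a $\Z_\ell$-lattice with a perfect symmetric form, the lattices in $V\otimes Y$ stable under $R\otimes\End(Y)$ are the $L\otimes Y$ with $L$ stable under $R$. This gives an isometry preserving types,
\begin{equation}\label{eq:morita}
X(R\otimes\End(Y))\simeq X(R).
\end{equation}

For a typical p.p.~abelian variety $A$ over a number field, let $R_\ell(A)$ be the $\Z_\ell$-span of the Galois image in $\End(V_\ell A)$. It is an order by \cite{Faltings}. It is admissible because Galois acts on $T_\ell A$ by similitudes. The next statement, which is \cite[Thm.~1]{BGN} for elliptic curves, shows that (2) implies (3) in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:product}
The graph $\cG(A)$ is the Cartesian product of the graphs $\Gamma(R_\ell(A))$, and almost all of these have one vertex.
\end{prop}

\begin{proof}
Abelian varieties isogenous to $A$ correspond to families $(L_\ell)$ of Galois-stable lattices, almost all equal to $T_\ell A$, modulo $\Q^\times$. Their polarizations are rational multiples of that of $A$. So such a variety has a principal polarization, necessarily unique, exactly when every $L_\ell$ is modular. As the isogeny class is finite, almost all the sets $X(R_\ell(A))$ are points, and their product is the vertex set. By \eqref{eq:incl}, we have $n(x,y)=\prod_\ell\ell^{d(x_\ell,y_\ell)}$. Finally, the generating isogeny from $x$ to $y$ factors through $z$ if and only if $n(x,y)=n(x,z)n(z,y)$.
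\end{proof}

\subsection{The Helly property}

Helly graphs have been attached to Euclidean buildings of type $C$ in \cite{CCHO,Haettel}. The following lemma is a variant for the modular lattices stable under an order. Its proof uses one formula: if $L_0=L_0^\vee$ and $\Lambda\subset\Lambda^\vee$, then the two expressions
\begin{equation}\label{eq:proj}
\Lambda+(\Lambda^\vee\cap L_0)=\Lambda^\vee\cap(\Lambda+L_0)
\end{equation}
are equal and dual to each other. They define a self-dual lattice containing $\Lambda$.

\begin{lem}\label{lem:helly}
Let $x_1,\dots,x_n\in X(R)$, and let $r_i\geq0$ be integers with $d(x_i,x_j)\leq r_i+r_j$ for all $i,j$. Suppose that some $z_0\in X(R)$ satisfies $d(z_0,x_i)\equiv r_i\pmod 2$ for all $i$. Then there is $z\in X(R)$, of the same type as $z_0$, with $d(z,x_i)\leq r_i$ for all $i$.
\end{lem}

\begin{proof}
Rescale the form so that $z_0$ contains a self-dual lattice $L_0$. The lattice $\Lambda=\sum_iL_{x_i}(r_i)$ is contained in its dual by \eqref{eq:dist}. The lattice \eqref{eq:proj} is $R$-stable since $R^\dagger=R$, and its class $z$ is as required by \eqref{eq:incl}.
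\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Suppose that both types occur in $X(R)$. If $d(x,y)\geq2$, the lemma with radii $1$ and $d(x,y)-1$ gives a vertex between $x$ and $y$. So the edges are the pairs at distance $1$, the graph is connected with path metric $d$, and the types are the two parts. If only one type occurs, we use the radii $2$ and $d(x,y)-2$ instead. The edges are then the pairs at distance $2$, and the path metric is $d/2$. In either case, Lemma~\ref{lem:helly} is the asserted Helly property.
\end{proof}

\section{Coefficient lattices}\label{sec:coeff}

In this section, we fix a finite set $\Sigma$ of primes, and introduce p.p.~abelian varieties that have an edge labelled $\ell$ for each $\ell\in\Sigma$. A subscript $p$ on a $\Z$-module denotes its $p$-adic completion.

\subsection{Lattices with prescribed edges}

\begin{prop}\label{prop:lattice}
There are a positive definite unimodular lattice $E$ and a finite group $G$ acting on it by isometries, such that the image $\cO$ of $\Z[G]$ in $\End(E)$ has the following properties.
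\begin{enumerate}
\item For $p\notin\Sigma$, we have $\cO_p=\End(E_p)$.
\item For $p\in\Sigma$, we have $\cO_p=\End(E_p)\cap\End(E'_p)$ for a lattice $E'_p\subset E_p$ whose dual is $p^{-1}E'_p$.
\item If $\Sigma=\emptyset$, then $G=1$ and $E=\Z$. Otherwise $H_0(G,\cO)=H_1(G,\cO)=0$.
\end{enumerate}
\end{prop}

The order $\fh=\End(E_p)\cap\End(E'_p)$ is hereditary. Its radical $J$ satisfies $J^2=p\fh$ and $\fh/J=\End(E_p/E'_p)\times\End(E'_p/pE_p)$, and $\dagger$ exchanges these two factors. Moreover $J/J^2$ is the sum of two non-isomorphic simple bimodules, which record the action of $J$ on $E_p/pE_p$ and on $E'_p/pE'_p$.

We recall some facts on Weil representations. Let $\ell$ be an odd prime, put $\pi=\sqrt{(-1)^{(\ell-1)/2}\ell}$, and let $O$ be the ring of integers of $F=\Q(\pi)$. A Weil character $\omega$ of $\Sp_4(\F_\ell)$ takes values in $O$ and satisfies $|\omega(g)|^2=\#\ker(g-1)$. Conjugation by an element of $\GSp_4(\F_\ell)$ with nonsquare multiplier changes $\omega$ into its Galois conjugate \cite{Howe,Gerardin}. The function
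\[
\xi(g)=\tfrac12\bigl(\omega(g)-\omega(-g)\bigr)
\]
is an irreducible character of degree $(\ell^2-1)/2$. It stays absolutely irreducible modulo every prime: see \cite{Ward,GMST} for primes other than $\ell$, and \cite{SZ} for $\ell$. A simple module for $\Sp_4(\F_\ell)$ in characteristic $\ell$ is self-dual, and its invariant form is alternating when the central element $-1$ acts as $-1$ \cite[Lemmas 78 and 79]{Steinberg}. This applies to the reduction of $\xi$ modulo $\pi$.

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
We first obtain (1) and (2) for $\Sigma=\{\ell\}$ with $\ell$ odd. Let $k=1$ if $F$ is imaginary and $k=2$ if $F$ is real. Let $\psi$ be the character $\xi^{\boxtimes k}$ of $G_0=\mu(F)\times\Sp_4(\F_\ell)^k$, where the roots of unity $\mu(F)$ act as scalars.

The values of $\psi$ generate the ring $O$. This is clear for $\ell=3$. For $\ell>3$, let $u$ be a regular unipotent element. Then $\omega(u)/\pi$ and $\omega(-u)$ are roots of unity in $F$, so $\xi(u)=(\pm\pi\pm1)/2$. Each of $\xi(u)$ and $\xi(u)^2$ generates $O$.

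If $F$ is real, then $\xi$ is symplectic because its reduction is, so $\psi$ is orthogonal. The Schur indices of $\psi$ at finite places are $1$, since its reductions are absolutely irreducible. Hence $\psi$ is realized on an $O$-lattice $E$. Every $G_0$-stable $O$-lattice in $E\otimes\Q$ has the form $\fa E$ for a fractional ideal $\fa$. Let $h$ be an invariant, totally positive definite form with values in $F$, which is Hermitian if $F$ is imaginary and symmetric if $F$ is real.

We can arrange that $h(E,E)=\pi^{-1}O$. Recall that the narrow class number of $F$ is odd. If $F$ is real, it suffices to replace $(E,h)$ by a suitable $(\fc E,\alpha h)$ with $\alpha$ totally positive. If $F$ is imaginary, the ideal $h(E,E)$ is stable under conjugation, so after a rational scaling it is $O$ or $\pi^{-1}O$. The first case would give an invariant symmetric form modulo $\pi$, which is impossible. Since $\pi O$ is the different, $E$ is now unimodular for $\Tr_{F/\Q}h$, and $E'=\pi E$ has dual $\ell^{-1}E'$.

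Denote the conjugation of $F$ by a bar. As an automorphism of $G_0$ changes $\psi$ into $\bar\psi$, there is a semilinear bijection $\sigma$ of $E\otimes\Q$ normalizing the image of $G_0$. We have $\sigma E=\fa E$ and $h(\sigma x,\sigma y)=c\,\overline{h(x,y)}$ for some $\fa$ and some totally positive $c$.
\begin{itemize}
\item If $F$ is real, then $\fa^2=(c)$, so $\fa$ is principal. After scaling $\sigma$, we have $\fa=O$. Then $c$ is a totally positive unit, hence a square, and scaling again gives $c=1$.
\item If $F$ is imaginary, then $c=N\fa$. Write $\fa=(a)\fc\bar\fc^{-1}$, and replace $(E,h,\sigma)$ by $(\fc E,h/N\fc,a^{-1}\sigma)$.
\end{itemize}
In both cases $\sigma$ becomes an isometry of $E$. Let $G$ be the finite group generated by $\sigma$ and the image of $G_0$.

For $p\neq\ell$, the $G_0$-module $E\otimes\overline{\F}_p$ is a sum of two simple modules exchanged by $\sigma$. They are not isomorphic, because the values of $\psi$ generate $O$. So $G$ acts absolutely irreducibly on $E/pE$, and (1) follows from Burnside's theorem and Nakayama's lemma.

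The $\Z_\ell$-span of $G_0$ surjects onto $\End(E/\pi E)$. Lifting matrix units, we see that it is a matrix algebra over a subring of $O_\ell$. This subring contains the values of $\psi$, so $\pi\in\cO_\ell$. Up to scalars, the only $G_0$-isomorphism $E/E'\to E'/\ell E$ is $\pi$, which anticommutes with $\sigma$. Therefore $\cO_\ell$ surjects onto $\fh/J$. Since $J=\pi\fh$, we get $\cO_\ell=\fh$.

Next, let $\Sigma=\{2\}$. We use the Barnes--Wall lattices of rank $8$. Index the coordinates of $\Z^8$ by $\F_2^3$, and take the form $\frac12\sum x_iy_i$. Let $E$ consist of the vectors whose reduction modulo $2$ is an affine function, and let $E'=2D_8+\Z(1,\dots,1)$. Both $E$ and $E'$ with its form halved are isometric to $E_8$. Let $G$ be the group of isometries preserving $E$ and $E'$. It contains the translations of $\F_2^3$ and the multiplications by its characters, whose products span $M_8(\Z[1/2])$. This gives (1).

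The Weyl group $W(E_8)$ surjects onto the orthogonal group of $E_8/2E_8$. So $G$ acts on $E/2E$ as the full stabilizer of the maximal singular subspace $E'/2E$, and similarly on $E'/2E'$. Hence $E/E'$ and $E'/2E$ are the standard module of $\GL_4(\F_2)$ and its dual, and $\cO_2$ surjects onto $\fh/J$. The unipotent radicals of the two stabilizers show that $\cO_2\cap J$ projects nontrivially to both summands of $J/J^2$. Thus $\cO_2=\fh$.

For a general $\Sigma\neq\emptyset$, take the tensor product of the lattices found for each $\ell\in\Sigma$ and of one more copy of $E_8$, acted on by $W(E_8)$. Let $G$ be the product of the groups. The span of $W(E_8)$ contains the maps $x\mapsto(x,r)r'$ for all roots $r,r'$, so it is $\End(E_8)$. Hence (1) and (2) hold. There are at least two factors. For each of them the group $H_0$ vanishes, since its order has no module of prime cardinality. The K\"unneth formula gives (3).
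\end{proof}

We fix such $E$, $G$ and $\cO$. The ring $\cO$ is hereditary, with involution $g^\dagger=g^{-1}$.

\subsection{Symplectic modules}

A \emph{symplectic $\cO_\ell$-module} is a finitely generated projective right $\cO_\ell$-module $P$ with a perfect pairing $P\times P\to\cO_\ell$ such that $\pair{xa,yb}=a^\dagger\pair{x,y}b$ and $\pair{y,x}=-\pair{x,y}^\dagger$. The space $V(P)=P\otimes_{\cO}E\otimes\Q$ is symplectic for $\pair{x\otimes e,y\otimes f}=(e,\pair{x,y}f)$. The ring $\End(P)$ of $\cO_\ell$-linear endomorphisms is an order in $\End(V(P))$, and is spanned by the maps $u\pair{v,\cdot}$ with $u,v\in P$.

\begin{lem}\label{lem:modules}
\begin{enumerate}
\item Let $P\neq0$ be a symplectic $\cO_\ell$-module. The $\End(P)$-stable lattices in $V(P)$ are modular and totally ordered. There is exactly one of each even level, the one of level $0$ being $P\otimes_\cO E$. There is exactly one of each odd level if $\ell\in\Sigma$, and none otherwise.
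\item Let $R\subset\End(V)$ be admissible. If $\ell\in\Sigma$, assume that both types occur in $X(R)$. Then $V=V(P)$ and $R\subset\End(P)$ for some symplectic $\cO_\ell$-module $P$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $P$ is isomorphic to its dual, and $\dagger$ permutes the simple quotients of the ring $\cO_\ell$ transitively. So $P$ is a projective generator. By Morita theory, the stable lattices are the $P\otimes_\cO\Lambda$, where $\Lambda$ is an $\cO_\ell$-lattice in $E\otimes\Q_\ell$. The dual of $P\otimes_\cO\Lambda$ is $P\otimes_\cO\Lambda^\vee$, and (1) follows.

For (2), suppose that $\ell\in\Sigma$. By the proof of Theorem~\ref{thm:helly}, there are $R$-stable lattices $T\supset T'$ of levels $0$ and $1$. Let $P$ be the module of maps of pairs $f\colon(E_\ell,E'_\ell)\to(T,T')$, with $\pair{f,f'}=f^\dagger f'$. The pair $(T,T')$ is a direct sum of copies of $(\Z_\ell,\Z_\ell)$ and $(\Z_\ell,\ell\Z_\ell)$, and both are summands of $(E_\ell,E'_\ell)$. Hence $P$ is projective, $P\otimes_\cO E=T$, and the dual of $P$ consists of the maps of pairs in the opposite direction. These are the $f^\dagger$, so the form is perfect. If $\ell\notin\Sigma$, take $P=\Hom(E_\ell,T)$ with $T$ self-dual and $R$-stable.
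\end{proof}

\subsection{Abelian varieties attached to covers}

Let $\tilde Z\to Z$ be an \'etale $G$-torsor of complex varieties that is connected over each component of $Z$. We write $H_*(Z,\cO)$ for the homology of the complex $C_*(\tilde Z)\otimes_{\Z[G]}\cO$. By Proposition~\ref{prop:lattice}(3), the module $H_0(Z,\cO)$ is free. As $\cO$ is hereditary, the universal coefficient theorem gives
\begin{equation}\label{eq:uct}
H^1(Z,M)=\Hom_\cO(H_1(Z,\cO),M)
\end{equation}
for every right $\cO$-module $M$, viewed as a local system on $Z$.

A \emph{$G$-curve} over a subfield of $\C$ is a smooth projective curve $C$, possibly disconnected, with an \'etale $G$-torsor $\tilde C\to C$ that is connected over each geometric component. Put $H(C)=H_1(C(\C),\cO)$. By Poincar\'e duality and \eqref{eq:uct}, the $\cO$-valued intersection form on $H(C)$ is perfect. In particular $H(C)$ is torsion-free, and each $H(C)_\ell$ is a symplectic $\cO_\ell$-module. Galois acts on it $\cO$-linearly, and multiplies the form by the cyclotomic character.

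The lattice $H(C)\otimes_\cO E$ is unimodular, and its completions are Galois-stable. It spans $H_1(\tilde C,\Q)\otimes_{\Z[G]}E$, which is the homology of an isogeny factor of $\Jac(\tilde C)$. Its form is a polarization because $E$ is positive definite. So it is the homology lattice of a p.p.~abelian variety $A(C)$ over the base field of $C$. If $\Sigma=\emptyset$, then $A(C)=\Jac(C)$.

\section{Curves with prescribed Galois action}\label{sec:curves}

In this section, we realize an order modulo a power $N>1$ of $\ell$ on a disconnected curve. Let $P$ be a symplectic $\cO_\ell$-module, and let $R\subset\End(P)$ be an admissible order.

\subsection{Over a number field}

Let $Y_0$ be the orthogonal sum of three symmetric hyperbolic planes over $\Z_\ell$. Each plane has a basis $u,u^*$ of isotropic vectors with $(u,u^*)=1$.

\begin{lem}\label{lem:numberfield}
There are a number field $K$, a geometrically connected $G$-curve $C_1$ over $K$ with a rational point, and a Galois-stable submodule $M_1\subset H(C_1)/N$ isometric to $(P\otimes Y_0)/N$, such that the Galois action on $M_1$ spans the image of $R\otimes\End(Y_0)$.
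\end{lem}

\begin{proof}
For basis vectors $u,w$ of $Y_0$, let $e_{uw}$ be the map $y\mapsto(w,y)u$. Let $\Phi$ be the group generated by the reductions modulo $N$ of the isometries
\[
\tau(u,w,r)=1+r\otimes e_{uw}-r^\dagger\otimes e_{wu},
\]
where $r\in R$ and $u,w$ lie in different planes. If $z$ is a basis vector of the third plane, and $w^*$ is the basis vector paired with $w$, then
\[
(\tau(u,w,r)-1)(\tau(w^*,z,1)-1)=r\otimes e_{uz}.
\]
These elements generate the ring $R\otimes\End(Y_0)$. It therefore suffices to obtain $\Phi$ as a Galois image.

Write $P$ as a summand of $\cO_\ell^m$. Take a closed oriented topological surface with a connected $G$-cover, and attach $3m$ handles inside a disc, extending the cover trivially over them. The homology of the new surface with coefficients in $\cO$ has an orthogonal summand $B=(\Z^2\otimes\cO)^{3m}$ coming from the handles. Fix a base point and a lift of it. Consider the mapping classes that preserve these data, the cover, and $B$, and let $\Delta\subset\Aut(B)$ be the group they induce.

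Mapping classes supported on the disc with handles give $\Sp_{6m}(\Z)\subset\Delta$. Dragging one handle around a loop acts on the homology of that handle by the monodromy of the loop, and acts trivially on the other handles. So $\Delta$ contains $G^{3m}$. For standard basis vectors $e,f$ of $B$ in different handles, consider the map
\[
y\longmapsto y+ea\pair{f,y}+fa^\dagger\pair{e,y}\qquad(a\in\cO).
\]
It lies in $\Sp_{6m}(\Z)$ for $a=1$, hence in $\Delta$ for $a\in G$ by conjugation. It depends additively on $a$, so it lies in $\Delta$ for all $a\in\cO$.

Divide the handles into three blocks of $m$. Each block of $B_\ell$ is the sum of two isotropic copies of $\cO_\ell^m$ in duality. The summand $P$ of the first copy and its dual in the second form an orthogonal summand, isometric to the tensor product of $P$ with a hyperbolic plane. Thus $P\otimes Y_0$ is an orthogonal summand of $B_\ell$. Extended by the identity, $\tau(u,w,r)$ is a product of maps as above with $a\in\cO_\ell$, where $e$ and $f$ run through the bases of the isotropic copies containing $P\otimes u$ and $P\otimes w$. Hence every element of $\Phi$ is induced by a mapping class.

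Pointed curves with a $G$-torsor trivialized at the point are parametrized by a finite \'etale cover of the moduli stack of pointed curves. By what precedes, over a further connected finite \'etale cover, the local system $H(C)/N$ has a subsystem with fiber $(P\otimes Y_0)/N$ and monodromy group exactly $\Phi$. Restrict to a dense open substack that is a variety. Then descend to a number field over which the arithmetic and geometric monodromy groups of $H(C)/N$ agree. Hilbert's irreducibility theorem, applied through a generically finite map to an affine space, gives a closed point at which the Galois image is all of $\Phi$.
\end{proof}

\subsection{Over the rationals}

We now apply Weil restriction, after a twist that separates the conjugates of $M_1$.

\begin{prop}\label{prop:curve}
There are a $G$-curve $C_0$ over $\Q$, a $\Z_\ell$-lattice $Y\neq0$ with a perfect symmetric form, and a Galois-stable submodule $M\subset H(C_0)/N$ isometric to $(P\otimes Y)/N$, such that the Galois action on $M$ spans the image of $R\otimes\End(Y)$. Each geometric component of $C_0$ has a point over its field of definition.
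\end{prop}

\begin{proof}
Take $K,C_1,M_1$ from Lemma~\ref{lem:numberfield}, and put $n=[K:\Q]$. Let $\tilde K$ be a Galois number field containing $K$ and the splitting field of $M_1$. Let $s\in\{2,3\}$ be different from $\ell$. The lattice $Y_1\subset\Z_\ell^s$ of vectors with sum zero is unimodular, and $Y_1/\ell$ is a nontrivial absolutely simple module for the symmetric group $S_s$.

Apply Hilbert's irreducibility theorem to a polynomial of degree $s$ with general coefficients in $K\simeq\Q^n$. It gives an extension $K'/K$ of degree $s$ whose conjugates generate an extension of $\tilde K$ with group $S_s^n$. Let $C_0$ be $C_1\times_KK'$, regarded as a curve over $\Q$. Then $H(C_0)/N$ contains
\[
M=\operatorname{Ind}_K^\Q(M_1\otimes Y_1)=\bigoplus_{i=1}^n\sigma_i(M_1\otimes Y_1),
\]
where $\sigma_1=1,\sigma_2,\dots,\sigma_n$ are coset representatives. The sum is orthogonal, and $\sigma_i$ multiplies the form by a unit. So $M\simeq(P\otimes Y)/N$, where $Y$ is a sum of $n$ copies of $Y_0\otimes Y_1$ scaled by units.

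The group $\Gal(\Qbar/\tilde K)$ acts through $S_s^n$, for which the $n$ copies of $Y_1/\ell$ are pairwise non-isomorphic. Its span is therefore $\prod_i1\otimes\End(Y_1)$. In particular, the span of $\Gal(\Qbar/\Q)$ contains the projections onto the $n$ summands. Its first diagonal block is spanned by $\Gal(\Qbar/K)$ and contains $1\otimes\End(Y_1)$, so this block is the image of $R\otimes\End(Y_0\otimes Y_1)$. The $\sigma_i$ supply the remaining matrix units.
\end{proof}

\section{Constructing typical abelian varieties}\label{sec:typical}

In this section, we replace the disconnected curve by a family of connected ones over a rational base, and prove Theorem~\ref{thm:main}.

\subsection{Monodromy in a linear system}

Let $S$ be a smooth projective surface over $\Q$ with a geometrically connected \'etale $G$-torsor $\tilde S\to S$. Let $D$ be a very ample divisor over $\Q$, and let $U\subset|D|$ parametrize the smooth curves $C_t$. These are $G$-curves by the Lefschetz hyperplane theorem. Put
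\[
\Van(C_t)=\ker\bigl(H(C_t)\to H_1(S(\C),\cO)\bigr).
\]
The \emph{monodromy group} is the image of $\pi_1(U(\C),t)$ in $\Aut(H(C_t))$. For $G=1$ the next lemma is classical \cite{Lamotke}, and we follow the usual proof.

\begin{lem}\label{lem:monodromy}
The monodromy group is generated by unipotent elements. Its $\Z$-span contains $u\pair{v,\cdot}$ for all $u,v\in\Van(C_t)$.
\end{lem}

\begin{proof}
A vanishing cycle is null-homotopic in $S$, so it lifts to $\tilde C_t$. We call the class $\delta\in H(C_t)$ of any lift a vanishing class. The vanishing cycles of a Lefschetz pencil normally generate the kernel of $\pi_1(C_t)\to\pi_1(S)$. Hence the vanishing classes span $\Van(C_t)$ over $\Z$. The monodromy group is generated by the corresponding Dehn twists. They act as $1\pm\delta\pair{\delta,\cdot}$, and $\pair{\delta,\delta}=0$.

Consider the pairs $(C,\tilde s)$, where $\tilde s\in\tilde S$ and the only singularity of $C\in|D|$ is a node at the image of $\tilde s$. They form a Zariski open subset of a projective bundle over $\tilde S$, which is connected. Such a pair, together with a path in $U$ from $t$ to a curve near $C$, determines a vanishing class up to sign. This class is constant when the data move continuously. So any two vanishing classes are conjugate under monodromy, up to sign. Multiplying $\delta\pair{\delta,\cdot}$ on both sides by elements of the monodromy group, we obtain $\delta_1\pair{\delta_2,\cdot}$ for any two vanishing classes.
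\end{proof}

To specialize at all primes at once, we use a theorem of Zywina \cite[Thm.~1.1]{Zywina}. It states that for an abelian scheme over a dense open subset $U$ of a projective space over a number field, there is a constant $b$ such that the adelic Galois image of the fiber at $t$ has index at most $b$ in the image of $\pi_1^{\text{\'et}}(U)$, for a set of rational points $t$ of density $1$.

\begin{lem}\label{lem:special}
For $t\in U(\Q)$ in a set of density $1$, and for every prime $p$, the Galois image in $\Aut(H(C_t)_p)$ contains the monodromy group. If moreover $\Van(C_t)\otimes\Q$ is nondegenerate, then every endomorphism of $\Van(C_t)\otimes_\cO E\otimes\Q_p$ commuting with an open subgroup of $\Gal(\Qbar/\Q)$ is a scalar.
\end{lem}

\begin{proof}
Apply Zywina's theorem to the Jacobians of the curves $\tilde C_t$. For $p\nmid\#G$, the module $H(C_t)_p$ is a quotient of $T_p\Jac(\tilde C_t)$. A unipotent element of $\Aut(H(C_t)_p)$ generates a pro-$p$ group, which acts trivially on any set with fewer than $p$ elements. So if also $p>b$, the Galois image contains the unipotent generators of Lemma~\ref{lem:monodromy}. For each of the finitely many other primes, the Galois image equals the image of $\pi_1^{\text{\'et}}(U)$ outside a thin set, and thin sets have density $0$ \cite[\S10.6 and Ch.~13]{SerreMW}.

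An endomorphism as in the statement commutes with a power of each unipotent generator, hence with the generator itself. It thus commutes with all the maps $u\pair{v,\cdot}$, and these span the full endomorphism algebra.
\end{proof}

\subsection{Godeaux--Serre surfaces}

We need the construction of \cite[\S20]{SerreGS} with a prescribed curve on the surface.

\begin{lem}\label{lem:GS}
Let $\Pi$ be a finite \'etale group scheme over $\Q$, and let $C_0'\to C_0$ be a $\Pi$-torsor over a smooth projective curve over $\Q$, possibly disconnected. Then $C_0$ embeds in a smooth projective surface $S$ over $\Q$ in such a way that the torsor extends to a $\Pi$-torsor $S'\to S$, with $S'(\C)$ connected and simply connected.
\end{lem}

\begin{proof}
Embed $C'_0$ equivariantly in a projective space, using the pullback of a line bundle of large degree on $C_0$. Add copies of the regular representation to the underlying vector space. We obtain $C_0'\subset\PP^r$, where the locus of points with nontrivial stabilizer has codimension at least $3$ and is disjoint from $C'_0$. Then $C_0$ lies in the smooth locus of $\PP^r/\Pi$.

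Let $S$ be the intersection in $\PP^r/\Pi$ of $r-2$ general hypersurfaces of large degree containing $C_0$. It avoids the image of the above locus, and is smooth outside $C_0$ by Bertini's theorem. It is smooth along $C_0$ too. Indeed, the twisted conormal bundle of $C_0$ is globally generated of rank $r-1$, so $r-2$ general sections can be dependent only in codimension $2$. The preimage $S'$ of $S$ is a smooth complete intersection surface in $\PP^r$, so it is connected and simply connected.
\end{proof}

\subsection{The family}\label{sub:family}

Let admissible orders $R_\ell$ be given for $\ell$ in a finite set $\cL$, which we may assume nonempty. Let $\Sigma$ be the set of $\ell\in\cL$ for which both types occur in $X(R_\ell)$, and take $E,G,\cO$ from Proposition~\ref{prop:lattice}. By Lemma~\ref{lem:modules}(2), we have $R_\ell\subset\End(P^{(\ell)})$ for a symplectic module $P^{(\ell)}$. Put $T=P^{(\ell)}\otimes_\cO E$. Choose $c\geq1$ such that all $R_\ell$-stable modular lattices of level $0$ or $1$ lie between $\ell^cT$ and $\ell^{-c}T$. Then choose a power $N_\ell$ of $\ell$ with
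\begin{equation}\label{eq:N}
N_\ell\geq\ell^{2c}\qquad\text{and}\qquad N_\ell\End(P^{(\ell)})\subset\ell R_\ell .
\end{equation}

Apply Proposition~\ref{prop:curve} for each $\ell\in\cL$. Let $C_0$ be the disjoint union of the resulting curves, let $M=\bigoplus M_\ell$ be the sum of the resulting modules, and put $N=\prod N_\ell$. The orthogonal projections onto the $M_\ell$ give a Galois-equivariant $\cO$-linear map $\theta_{C_0}\colon H(C_0)\to M$.

Consider the finite \'etale group scheme $\Pi=M\rtimes G$. Lifts of a $G$-torsor to a $\Pi$-torsor are classified by $H^1$ with coefficients in the twisted sheaf $M$. By \eqref{eq:uct}, $\theta_{C_0}$ is a Galois-invariant element of $H^1(C_{0,\Qbar},M)$. It comes from $H^1(C_0,M)$ by the Hochschild--Serre spectral sequence. Indeed, the obstruction lies in $H^2(\Q,H^0(C_{0,\Qbar},M))$. If $\Sigma\neq\emptyset$, this group is zero by Proposition~\ref{prop:lattice}(3). If $\Sigma=\emptyset$, it injects into $H^2(C_0,M)$, because of the rational points in Proposition~\ref{prop:curve}.

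We thus obtain a $\Pi$-torsor on $C_0$. Let $S$ be the surface given by Lemma~\ref{lem:GS}. Its $\Pi$-torsor defines a connected $G$-torsor and a map $\theta_S\colon H_1(S(\C),\cO)\to M$ which restricts to $\theta_{C_0}$. Since $\pi_1(S(\C))=M\rtimes G$, there is an exact sequence
\[
M\otimes_{\Z[G]}\cO\longrightarrow H_1(S(\C),\cO)\longrightarrow H_1(G,\cO)=0 .
\]
The first map followed by $\theta_S$ is the natural isomorphism onto $M$. So $\theta_S$ is an isomorphism.

Let $D_0$ be an ample divisor on $S$, and take the very ample divisor
\[
D=C_0+nND_0
\]
with $n$ large. For $C=C_t$ with $t\in U(\Q)$, restriction of $\theta_S$ gives a Galois-equivariant map $\theta_C\colon H(C)\to M$ with kernel $\Van(C)$.

\begin{lem}\label{lem:split}
For $\ell\in\cL$, there is an orthogonal decomposition $H(C)_\ell=P_0\oplus P_1$, Galois-stable modulo $N_\ell$, such that $0\neq P_1\subset\Van(C)_\ell$ and $\theta_C$ induces an isometry $P_0/N_\ell\simeq M_\ell$.
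\end{lem}

\begin{proof}
Let $\theta_C^\dagger\colon M_\ell\to H(C)/N_\ell$ be the adjoint of the $\ell$-part of $\theta_C$. For $m\in M_\ell$, the map $\pair{m,\theta_S(\cdot)}$ is a class $\alpha_m\in H^1(S(\C),\cO/N_\ell)$ by \eqref{eq:uct}. Its restriction to $C$ is Poincar\'e dual to $\theta_C^\dagger m$. Therefore $\pair{\theta_C^\dagger m,\theta_C^\dagger m'}$ is the value on $[C]$ of the cup product of $\alpha_m$ and $\alpha_{m'}$. This cup product is a class on $S$ with constant coefficients in the group $\cO/N_\ell$.

The same holds for $C_0$, and $[C]\equiv[C_0]\pmod{N_\ell}$. Since $\theta_{C_0}^\dagger$ is the inclusion of $M_\ell$, it follows that $\theta_C^\dagger$ is an isometric embedding. Hence $\theta_C^\dagger\theta_C$ is a self-adjoint idempotent of $H(C)/N_\ell$ that commutes with Galois.

Lift it to $x\in\End(H(C)_\ell)$. The commutative ring $\Z_\ell[x^\dagger x]$ contains an idempotent lifting it, and this idempotent is self-adjoint. Let $P_0$ and $P_1$ be its image and kernel. We have $P_1\neq0$ because the rank of $H(C)$ tends to infinity with $n$.
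\end{proof}

\subsection{Determining the graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:product}, it remains to show that (3) implies (1), together with the last two assertions. Keep the notation of \S\ref{sub:family}. Take $t$ as in Lemma~\ref{lem:special}, and let $C=C_t$ and $A=A(C)$. As $\Van(C)$ has finite index in $H(C)$, that lemma shows that $A$ is typical.

For $p\notin\cL$, we have $\Van(C)_p=H(C)_p$. Lemma~\ref{lem:monodromy} gives $R_p(A)=\End(H(C)_p)$, and $\Gamma(R_p(A))$ is a point by Lemma~\ref{lem:modules}(1).

Now let $\ell\in\cL$. Put $\cR=R_\ell(A)$, and let $\epsilon_0,\epsilon_1$ be the projections onto $P_0,P_1$. By Lemmas~\ref{lem:monodromy} and~\ref{lem:split}, $\cR$ contains $\End(P_1)$, extended by zero. So it contains $\epsilon_1$ and $\epsilon_0$, and is the sum of the four blocks $\epsilon_i\cR\epsilon_j$. The two off-diagonal blocks lie in $N_\ell\End(H(C)_\ell)$.

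By projectivity, the isometry $P_0/N_\ell\simeq M_\ell$ lifts to an isomorphism of modules $P_0\simeq P^{(\ell)}\otimes Y$, with $Y$ as in Proposition~\ref{prop:curve}. Put $R'=R_\ell\otimes\End(Y)$. The rings $\epsilon_0\cR\epsilon_0$ and $R'$ have the same image modulo $N_\ell\End(P_0)$, and this ideal is contained in $\ell R'$ by \eqref{eq:N}. Nakayama's lemma gives
\[
\epsilon_0\cR\epsilon_0=R'.
\]
The forms on $P_0$ and on $P^{(\ell)}\otimes Y$ differ by an element of $1+N_\ell\End(P_0)$, which is a unit of $R'$. So an $R'$-stable lattice has the same dual for both forms.

It follows that an $\cR$-stable modular lattice of level $e$ is a sum $L_0\oplus L_1$. Here $L_0$ is an $R'$-stable modular lattice of level $e$, and $L_1$ is the unique $\End(P_1)$-stable lattice of level $e$. This gives an injection $X(\cR)\to X(R')$.

Conversely, let $L_0$ be an $R'$-stable modular lattice of level $e\in\{0,1\}$. If $e=1$, then $\ell\in\Sigma$. So in both cases a lattice $L_1$ of level $e$ exists, by Lemma~\ref{lem:modules}(1). The sum $L_0\oplus L_1$ lies between $\ell^cT_\ell A$ and $\ell^{-c}T_\ell A$. By \eqref{eq:N}, it is stable under the off-diagonal blocks, hence under $\cR$.

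Thus $X(\cR)\to X(R')$ is a bijection. It is an isometry by \eqref{eq:incl}, because the lattices $L_1$ decrease as their level increases. With \eqref{eq:morita}, we get $\Gamma(R_\ell(A))\simeq\Gamma(R_\ell)$. By Proposition~\ref{prop:product}, $\cG(A)$ is the required product.

The monodromy group is infinite, so the map from $U$ to the moduli space of p.p.~abelian varieties is not constant. Finitely many of its fibers have density $0$, so we obtain infinitely many $\Qbar$-isomorphism classes. If all the labels are squares, then $\Sigma=\emptyset$ and $A=\Jac(C)$.
\end{proof}

\section{Isogenies of large degree}\label{sec:large}

In this section, we prove Theorem~\ref{thm:large}. We take $G=1$ and $\cO=\Z$, and use curves on an irregular surface. It is known that the vanishing homology of such curves gives absolutely simple abelian varieties; see for instance \cite{Qiu}. We will arrange that its discriminant is divisible by $\ell$ while the genus stays small.

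By Theorem~\ref{thm:main} and \S\ref{sub:paths}, we may assume that $\ell$ is large. Put $n=\lceil\log_2\ell\rceil$, and choose a prime $q$ with $8n\leq q\leq16n<\ell$. Let $\fG=\F_q\rtimes\F_q^\times$, and let $W\subset\Q^q$ be its absolutely irreducible representation on the vectors with sum zero. All implied constants are absolute.

\subsection{A curve with many endomorphisms}

\begin{lem}\label{lem:X}
There is a geometrically connected curve $X$ over $\Q$, of genus $h=q^{O(1)}$, with an action of $\fG$ defined over $\Q$, such that $X/\fG=\PP^1$ and $W$ occurs in $H^1(X,\Q)$.
\end{lem}

\begin{proof}
For $r\geq3$, there is a geometrically connected $\Z/r\Z$-cover $Z_r\to\PP^1$ over $\Q$ with at most $r$ branch points. It is the standard descent of the Kummer cover $y^r=\prod_i(x-\zeta_r^i)^{i'}$, where $i$ runs through the units modulo $r$ and $i'$ is the inverse of $i$.

Choose a function $f$ on $Z_{q-1}$, of degree $q^{O(1)}$, whose translates under $\Z/(q-1)\Z$ are distinct. After composing $f$ with a general M\"obius transformation, the pullbacks of $Z_q$ under these translates have nonempty, pairwise disjoint branch loci. Their fiber product is geometrically connected, and carries an action of $\Z/q\Z\wr\Z/(q-1)\Z$. This group surjects onto $\fG$, and we let $X$ be the quotient by the kernel.

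By the Riemann--Hurwitz formula, the genus of $X$ is $q^{O(1)}$ and exceeds that of $X/\F_q=Z_{q-1}$. The only irreducible representation of $\fG$ that is nontrivial on $\F_q$ is $W$.
\end{proof}

Choose $4n$ pairwise orthogonal vectors $e_{2i}-e_{2i-1}$ in $W$. For a matrix $\gamma\in M_n(\Z)$, let $\hat\gamma\in\End(W)$ act as $\gamma^{\oplus4}$ on their span and as zero on its orthogonal complement. We view $\End(W)$ as a factor of $\Q[\fG]$. By Fourier inversion,
\begin{equation}\label{eq:fourier}
\hat\gamma=\sum_{g\in\fG}\gamma_g\,g,\qquad\gamma_g=\frac1q\Tr(\hat\gamma g^{-1}),\qquad\sum_g\gamma_g=0 .
\end{equation}
If $2q$ divides the entries of $\gamma$, the $\gamma_g$ are integers. Also $\sum|\gamma_g|$ is at most $q^{O(1)}$ times the largest absolute value of an entry.

\subsection{The linear system}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $s=(q-1)q^k$, where $k$ is a large absolute constant. Let $v=(1,2,\dots,2^{n-1})^t$. Every residue modulo $\ell$ is a sum of distinct entries of $v$. So there is a matrix $a$ with entries in $\{0,2q\}$ such that $av\equiv sv\pmod\ell$. Put $\gamma=a^ta-s(a+a^t)$. Then $\gamma$ is symmetric, its entries have size at most $sq^{O(1)}$, and
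\[
s^2+\gamma=(s-a)^t(s-a)
\]
is singular modulo $\ell$. For $k$ large, the matrix
\[
Q_0=\begin{pmatrix}s^2&\gamma\\ \gamma&s^2\end{pmatrix}
\]
is positive definite. Its determinant $\det(s^2+\gamma)\det(s^2-\gamma)$ is divisible by $\ell$.

On $S=X\times X$, let $F$ be the sum of the classes of the two fibers, and let $\Gamma_g$ be the graph of $g\in\fG$. Since $X$ has a rational divisor of degree $\#\fG$, which divides $s$, there is a divisor $D$ over $\Q$ with numerical class
\[
D\equiv s^2F+\sum_g\gamma_g\Gamma_g .
\]
The classes $(h-1)F+\Gamma_g$ and $(h+1)F-\Gamma_g$ are nef, being pullbacks of the theta divisor under difference and sum maps. For $k$ large we have $s^2\geq(h+1)\sum|\gamma_g|+2h+2$. Then $D-K_S$ is the sum of $4F$ and a nef class. It has square at least $32$ and degree at least $4$ on every curve, so $D$ is very ample by Reider's theorem \cite{Reider}. The genus of the curves in $|D|$ is $q^{O(1)}$.

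Take $C\in|D|$ as in Lemma~\ref{lem:special}, and let $B=\ker(\Jac(C)\to\Jac(X)^2)$, whose homology is $\Van(C)$. Put $\Lambda=H^1(X,\Z)(1)$. The orthogonal complement of $\Van(C)$ in the unimodular lattice $H(C)$ is $H^1(S,\Z)(1)=\Lambda\oplus\Lambda$, with the form $(\alpha\cup\beta)\cdot D$. By \eqref{eq:fourier}, this form is $\pair{\alpha,Q\beta}$, where
\[
Q=\begin{pmatrix}s^2&\hat\gamma\\ \hat\gamma&s^2\end{pmatrix}.
\]
Let $\mathfrak M$ be its discriminant group. Up to the sign of the pairing, $\mathfrak M$ is isomorphic to $\Van(C)^\vee/\Van(C)$ as a Galois module.

The matrix units attached to our $4n$ vectors lie in $\Z[1/2q][\fG]$. So after inverting $2q$, we have a Galois-stable orthogonal decomposition $\Lambda=(\Lambda_1\otimes\Z^{4n})\oplus\Lambda_2$, with $\Lambda_1\neq0$ by Lemma~\ref{lem:X}. The map $Q$ acts as $1\otimes Q_0^{\oplus4}$ on the two copies of the first summand, and as $s^2$ on those of the second. This has two consequences.

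First, $Q_0^{\oplus4}$ is equivalent over $\Q$ to a sum of squares, by the four-square theorem, as in Zarhin's trick. Hence $(\Lambda\oplus\Lambda)\otimes\Q$ contains a Galois-stable lattice that is self-dual for $Q$. By \eqref{eq:proj}, every Galois-stable isotropic subgroup of $\mathfrak M$ lies in a Galois-stable subgroup equal to its own orthogonal.

Second, the $\ell$-part of $\mathfrak M$ is $\mathfrak M_1\otimes\Z_\ell^4$ for some $\mathfrak M_1\neq0$, where $\Z_\ell^4$ carries the sum of four squares. This form is split, so the $\ell$-part is the direct sum of two Galois-stable isotropic subgroups.

We thus obtain two Galois-stable self-dual lattices between $\Van(C)$ and its dual, which differ at $\ell$. By Lemma~\ref{lem:special}, $B$ is typical. The two lattices define p.p.~abelian varieties $A,A'$ over $\Q$, isogenous to $B$, that give distinct vertices of $\Gamma(R_\ell(A))$. This graph is connected, so it has an edge. Finally $\dim A=q^{O(1)}=(\log\ell)^{O(1)}$.
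\end{proof}

\section{Examples}\label{sec:examples}

We end with some graphs that occur by Theorem~\ref{thm:main}, and some that are excluded by Theorem~\ref{thm:helly}.

\subsection{Trees and grids}\label{sub:paths}

In $V=\Q_\ell^2$, every lattice is modular. An Eichler order of level $\ell^n$ gives a path with $n$ edges labelled $\ell$. The order $\Z_\ell+\ell^rM_2(\Z_\ell)$ gives the ball of radius $r$ in the $(\ell+1)$-regular tree. For odd $\ell$ and $r\geq1$, an elliptic curve can have this ball as its graph only over a field containing $\sqrt{(-1)^{(\ell-1)/2}\ell}$ \cite[Thm.~2]{BGN}. In higher dimension, all these trees occur over $\Q$.

\begin{cor}
Every positive integer is the number of vertices of $\cG(\Jac(C))$ for some curve $C$ over $\Q$ with typical Jacobian. For every prime $\ell$, every finite connected graph embeds isometrically in such a graph whose edges are all labelled $\ell^2$.
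\end{cor}

\begin{proof}
Let $T$ be the orthogonal sum of $r+1$ copies of $\Z_\ell^2$, and let $R_0\subset M_2(\Z_\ell)$ consist of the matrices that are upper triangular modulo $\ell^{2n}$. The order
\[
R=\bigl(R_0^r\times M_2(\Z_\ell)\bigr)+\ell^{2n}\End(T)
\]
is admissible. Its stable lattices split along the $r+1$ planes, and the last plane forces the level to be even. Each of the first $r$ planes contains $n+1$ self-dual $R_0$-stable lattices. All the resulting sums lie between $\ell^nT$ and $\ell^{-n}T$, so they are $R$-stable. Hence $X(R)=\{0,\dots,n\}^r$, with $d(x,y)=2\max_i|x_i-y_i|$.

Taking $r=1$ in Theorem~\ref{thm:main} gives the first claim. For the second, a connected graph with $r$ vertices and diameter $n$ embeds isometrically in $\Gamma(R)$, by sending each vertex to the list of its distances to all the vertices.
\end{proof}

\subsection{Abelian surfaces}

Theorem~\ref{thm:helly} accounts for several features of the graphs with at most four vertices listed in \cite[\S6.2]{BCCK}. None of them has both a label $\ell$ and a label $\ell^2$. The square with all labels $3$ appears, while the square with all labels $9$ does not. Indeed, a $4$-cycle is bipartite Helly but is not Helly. The triangle appears with label $4$, and it could not appear with a prime label. For classes of any size, the theorem shows that a single rational Richelot isogeny in the class forces every 2-step $2$-isogeny in it to factor over $\Q$.

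\end{document}
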